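\documentclass[10pt, twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gammasep}{\gamma_{\operatorname{sep}}}
\newcommand{\Varsep}{\mathcal V_{\operatorname{sep}}}
\newcommand{\upto}{,\ldots,}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\scid}{scid}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\characteristic}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{ThmSize}}
\newtheorem*{introB}{Theorem \ref{ThmDefect}}
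\newtheorem*{introC}{Theorem \ref{ThmExistence}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Reflection Bounds and Complete Intersections]{Separating Invariants: Sharp Reflection Bounds and Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on an equidimensional affine variety. Reimers showed, under several hypotheses, that a small separating set or a complete intersection separating algebra forces the group to be generated by elements with large fixed loci. We give sharp forms of these theorems.

For separating sets of a given size we allow arbitrary singularities and obtain the best possible bound for every stabilizer. For a separating algebra of complete intersection defect $c$ over which the invariant ring is finite, we show in every characteristic that the stabilizers of a normal variety are generated by $(c+2)$-reflections.

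We then prove that the second statement fails completely without finiteness. Every representation with a non-zero fixed vector has a separating algebra that is a complete intersection. This includes all permutation representations and all representations of $p$-groups in characteristic $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let a finite group $G$ act by automorphisms on an affine variety $X$ over an algebraically closed field $K$. Varieties are reduced but may be reducible. We assume throughout that all irreducible components of $X$ have the same dimension $n$. The invariant ring $K[X]^G$ distinguishes the orbits, and a subset or subalgebra of it is called \emph{separating} if it does so too \cite{DK}. We write $\gammasep$ for the least size of a separating set. An element of $G$ is a \emph{$k$-reflection} if its fixed locus is non-empty of codimension at most $k$. We study two questions that were taken up by Reimers \cite{Re}:
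\begin{enumerate}
\item[(Q1)] If $\gammasep\le n+e$, for which $k$ must the group, or its stabilizers, be generated by $k$-reflections?
\item[(Q2)] Which actions have a separating algebra that is a complete intersection, or close to one?
\end{enumerate}

For linear actions, Dufresne \cite{Du} extended a theorem of Serre by showing that $\gammasep=n$ is possible only for reflection groups. Dufresne and Jeffries \cite{DJ} proved, again for linear actions, that $\gammasep\le n+e$ forces all stabilizers to be generated by $(e+1)$-reflections. Reimers treated connected varieties on which $G$ is generated by elements with a fixed point. He proved that $G$ is generated by $(e+1)$-reflections if $X$ is normal \cite[Theorem 4.5]{Re}, or if $X$ is Cohen-Macaulay and $e=0$ \cite[Theorem 2.4]{Re}. He also showed that this conclusion fails for worse singularities.

Our first result answers (Q1) for all singularities. We say that $X$ is \emph{connected in codimension $s$ at $x$} if the spectrum of its completed local ring at $x$ is connected in codimension $s$. This always holds for $s\ge n$, and it holds for $s=1$ at normal points and at Cohen-Macaulay points.

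\begin{introA}
Let $X$ be connected in codimension $s\ge1$ at $x$, and let $\gammasep\le n+e$. Then the stabilizer $G_x$ is generated by $r$-reflections, where
\[ r=\max\{\,s,\ e+\min\{s,e\}\,\}. \]
\end{introA}

The number $r$ cannot be lowered for any pair $(s,e)$ and any non-trivial finite group (Proposition~\ref{PropSharp}). For $s=1$ we have $r=e+1$. So the theorem contains both results of Reimers, extends them to stabilizers, and covers Cohen-Macaulay varieties for every $e$.

\vspace{0.2cm}

We turn to (Q2). Kac and Watanabe \cite{KW} and Gordeev \cite{Go} proved that a linear group whose invariant ring is a complete intersection is generated by $2$-reflections. For complex representations, \cite[Theorem B]{KW} gives generation by $(c+2)$-reflections, where $c$ is the complete intersection defect $\cid$ of the invariant ring. Dufresne \cite{Du} carried the case $c=0$ over to graded separating algebras. Let us call a separating algebra $A$ \emph{finite} if $K[X]^G$ is a finite $A$-module. Reimers \cite[Theorem 3.13]{Re} obtained generation by $2$-reflections when $X$ is normal and connected, $X^G\neq\emptyset$, and some finite separating algebra $A$ is a complete intersection in codimension $2+\cid(A)$. The next theorem needs no such local condition on $A$. It also replaces $\cid(A)$ by the set-theoretic defect $\scid(A)\le\cid(A)$ of Definition~\ref{DefDefect}.

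\begin{introB}
Let $X$ be connected in codimension $s\ge1$ at $x$, and let $A$ be a finite separating algebra with $\scid(A)\le c$. Then $G_x$ is generated by $\max\{s,\,c+2\}$-reflections.
\end{introB}

The bound is attained by linear actions for every $c$. The proof follows the strategy of Kac--Watanabe and Reimers, with the purity theorem of \v{C}esnavi\v{c}ius and Scholze \cite{CS} in place of Cutkosky's \cite{Cu}. For $p$-groups in characteristic $p$ we go one step further than that purity theorem allows: $c+2$ can be replaced by $\max\{2,\cid(A)+1\}$ (Theorem~\ref{ThmWild}). We do not know whether the same is true for all groups.

Finiteness is now the only remaining hypothesis on $A$. It is not needed in Theorem~\ref{ThmSize}, so it is not needed when $A$ is a hypersurface, and one might expect it to be superfluous in general. In fact, without it there is no obstruction at all for a large class of actions.

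\begin{introC}
Let $X$ be irreducible, and suppose that $K[X]=S[y]$ is a polynomial ring over a $G$-stable subalgebra $S$, with $\sigma y-y\in S$ for all $\sigma\in G$. Then there is a separating algebra that is a complete intersection. In particular, this holds for every representation $V$ with $V^G\neq0$.
\end{introC}

This settles the existence question in (Q2), which is posed in \cite{Re}, for all permutation representations, for all representations of $p$-groups in characteristic $p$, and for $V\oplus K$ with $V$ arbitrary. By contrast, Dufresne, Elmer and Kohls \cite{DEK} showed that a $p$-group which is not generated by $2$-reflections has no \emph{graded} separating algebra that is even Cohen-Macaulay. We leave open whether the hypothesis $V^G\ne0$ can be removed.

\vspace{0.2cm}

Section~\ref{SecLocal} fixes the local notation. Section~\ref{SecSize} deals with (Q1). Section~\ref{SecFinite} treats finite separating algebras, and Section~\ref{SecExistence}, whose proofs are independent of the others, constructs the complete intersections. References to \cite{Re} use the numbering of the arXiv version.

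\section{Reflections at a Point}\label{SecLocal}

Fix $x\in X$ and put $\widehat X:=\Spec(\widehat{\mathcal O}_{X,x})$. The irreducible components $X_1\upto X_t$ of $\widehat X$ are the \emph{branches} at $x$. They have dimension $n$ and are permuted by $G_x$. For $\sigma\in G_x$, the fixed locus $\widehat X^\sigma$ is the closed set defined by all $\sigma f-f$. Its dimension is the local dimension of $X^\sigma$ at $x$.

\begin{definition}
An element $\sigma\in G_x$ is a \emph{$k$-reflection at $x$} if $\dim\widehat X^\sigma\ge n-k$. These elements generate a normal subgroup $G_x^{(k)}$ of $G_x$. The variety $X$ is \emph{connected in codimension $s$ at $x$} if any two branches are joined by a chain of branches in which consecutive members meet in dimension at least $n-s$.
\end{definition}

\begin{remark}
A normal point has only one branch, by Zariski's theorem on analytic irreducibility. At a Cohen-Macaulay point, $X$ is connected in codimension $1$ by \cite{Ha}. A $k$-reflection at $x$ is a $k$-reflection. So if $G_x=G_x^{(k)}$ for all $x$, and if $G$ is generated by elements with a fixed point, then $G$ is generated by $k$-reflections.
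\end{remark}

Products of closed subsets of $\widehat X$ will be completed products over $K$. Their dimensions add. The product $X_i\times X_j$ of two branches is irreducible. Indeed, let $\widetilde X$ be the normalization of $X$. Then $X_i\times X_j$ is the image of the completion of the normal variety $\widetilde X\times\widetilde X$ at one point.

We use the connectedness theorem in the following form (see \cite[Theorem 19.2.12]{BS}).

\begin{thm}[Grothendieck]\label{ThmGrothendieck}
Let $R$ be a complete Noetherian local domain of dimension $d$, and let $W$ be the zero set of $m$ elements of its maximal ideal. Then all components of $W$ have dimension at least $d-m$. Any two of them are joined by a chain of components in which consecutive members meet in dimension at least $d-m-1$.
\end{thm}

\section{Small Separating Sets}\label{SecSize}

The \emph{separating variety} $\Varsep\subseteq X\times X$ is the union of the graphs $\Gamma_\sigma:=\{(\sigma u,u)\mid u\in X\}$ for $\sigma\in G$. If $f_1\upto f_m$ is a separating set, then $\Varsep$ is the zero set of the functions $f_a\otimes1-1\otimes f_a$. As in \cite{DJ,Re}, we apply Theorem~\ref{ThmGrothendieck} to these equations. We do this for each pair of branches and then compare different pairs. The comparison through triple intersections is in the spirit of \cite{HL}.

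\begin{thm}\label{ThmSize}
Let $X$ be connected in codimension $s\ge1$ at $x$, and let $\gammasep\le n+e$. Then $G_x=G_x^{(r)}$ for $r=\max\{s,\ e+\min\{s,e\}\}$.
\end{thm}

\begin{proof}
Note that $r\ge e+1$. We may assume $r<n$, since otherwise every element of $G_x$ is an $r$-reflection at $x$. Put $N:=G_x^{(r)}$ and $m:=n+e$, and choose separating invariants $f_1\upto f_m$.

Let $W_{ij}$ be the zero set of the $f_a\otimes1-1\otimes f_a$ in $X_i\times X_j$. It is the union of the sets
\[ \Gamma_\sigma\cap(X_i\times X_j)\cong X_i\cap\sigma X_j\qquad(\sigma\in G_x),\]
where we keep the notation $\Gamma_\sigma$ after completion. Since $\Gamma_\sigma\cap\Gamma_\tau\cong\widehat X^{\tau^{-1}\sigma}$, two graphs can meet in dimension at least $n-r$ only if $\sigma N=\tau N$.

Each component of $W_{ij}$ lies in a graph. By Theorem~\ref{ThmGrothendieck}, the components have dimension at least $n-e$, and they are joined by chains with intersections of dimension at least $n-e-1\ge n-r$. Hence all $\sigma$ for which $\Gamma_\sigma$ contains a component of $W_{ij}$ belong to a single coset $c_{ij}\in G_x/N$. Every irreducible subset of $W_{ij}$ lies in a component, so we obtain
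\begin{equation}\label{EqCoset}
\dim(X_i\cap\sigma X_j)\ge n-r\quad\Longrightarrow\quad\sigma\in c_{ij}.
\end{equation}

We claim that $c_{ij}=c_{il}$ whenever $\dim(X_j\cap X_l)\ge n-s$.

Suppose first that $s\le e$, so that $r=e+s$. Put $D:=X_j\cap X_l$. By Krull's height theorem, the zero set of our $m$ functions in $X_i\times D$ has dimension at least $2n-s-m=n-r$. So $\dim(X_i\cap\sigma D)\ge n-r$ for some $\sigma\in G_x$. By (\ref{EqCoset}), this $\sigma$ lies in both $c_{ij}$ and $c_{il}$.

Suppose now that $s>e$, so that $r=\max\{s,2e\}$. In $X_i\times X_j\times X_l$ the $2m$ equations $f_a(u_1)=f_a(u_2)=f_a(u_3)$ define a set of dimension at least $3n-2m=n-2e\ge n-r$. This set is a union of copies of the intersections $X_i\cap\sigma X_j\cap\tau X_l$ with $\sigma,\tau\in G_x$. Choose $\sigma,\tau$ for which the intersection has dimension at least $n-r$. Then (\ref{EqCoset}) gives $\sigma\in c_{ij}$, $\tau\in c_{il}$ and $\sigma^{-1}\tau\in c_{jl}$. It also gives $c_{jl}=N$, because $r\ge s$. Thus $\sigma N=\tau N$, and the claim follows.

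By the hypothesis on $X$, the coset $c_{ij}$ is therefore independent of $j$. It equals $c_{ii}=N$. For any $\sigma\in G_x$ we can apply (\ref{EqCoset}) to the branch $X_j=\sigma^{-1}X_i$, and we get $\sigma\in N$.
\end{proof}

For $s=1$ the bound is attained by scalar actions of cyclic groups (see \cite[Section 5]{DJ}). With reducible varieties it is attained in all cases.

\begin{prop}\label{PropSharp}
Let $G$ be a non-trivial finite group, let $s\ge1$ and $e\ge0$, and let $r$ be as in Theorem~\ref{ThmSize}. There is a $G$-variety $X$ of dimension $n=r$ with a fixed point $x$ such that $X$ is connected in codimension $s$ at $x$, the action on $X\setminus\{x\}$ is free, and $\gammasep\le n+e$. In particular, the identity is the only $(r-1)$-reflection.
\end{prop}

\begin{proof}
If $r=s$, let $X$ be the union of the summands of $\bigoplus_{g\in G}K^s$, which $G$ permutes. The coordinates of the sum map $X\to K^s$ are separating invariants.

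Otherwise we may replace $s$ by $\min\{s,e\}$ without changing $r$. So assume $1\le s\le e$, and put $n:=e+s$ and $m:=2e+s$. Choose $t\ge3$ and generators $g_{ij}=g_{ji}^{-1}$ of $G$, indexed by $i\ne j$ in $\{1\upto t\}$, with $g_{1j}=1$ for all $j$. For each unordered pair choose an $e$-dimensional subspace $L_{ij}=L_{ji}$ of $K^m$, such that any two of these subspaces meet only in $0$. Put $L_i:=\bigcup_{j\ne i}L_{ij}$.

For $i=1\upto t$ in turn, let $Y_i\subseteq K^m$ be the zero set of $e$ general forms of large degree that vanish on $L_i$. By Bertini's theorem, $Y_i\setminus L_i$ is irreducible of dimension $n\ge2$. Every component of $Y_i$ has dimension at least $n>\dim L_i$, so $Y_i$ is irreducible. For any closed cone $C$ given in advance, a general choice ensures that $(C\cap Y_i)\setminus L_i$ has dimension at most $\dim C-e$, and that it is empty if $\dim C\le e$. Thus we can arrange that
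\begin{enumerate}
\item[(a)] $Y_i\cap L_{jl}=\{0\}$ if $i\notin\{j,l\}$;
\item[(b)] $\dim(Y_i\cap Y_j)\le\max\{s,e\}=e$ for $j<i$;
\item[(c)] $Y_i\cap Y_j\cap Y_l\subseteq L_i$ for $l<j<i$.
\end{enumerate}
By (a) and (c), any three of the cones $Y_i$ meet only in $0$.

Now take a copy $Y_{i,g}$ of $Y_i$ for each $g\in G$, and define
\[ K[X]:=\Bigl\{(f_{i,g})\in\prod_{i,g}K[Y_i]\ \Bigm|\ f_{i,g}=f_{j,gg_{ij}}\text{ on }Y_i\cap Y_j\text{ for all }g\text{ and }i\ne j\Bigr\}.\]
This is a reduced algebra, finite over the coordinate ring of $K^m$. The group acts on it by left translation of the index $g$. The variety $X$ is the union of the closed subvarieties $Y_{i,g}$, and it has a $G$-invariant map $\pi\colon X\to K^m$.

Consider the graph with vertices $(i,g)$ and edges from $(i,g)$ to $(j,gg_{ij})$. It is connected by the choice of the $g_{ij}$. Hence $\pi^{-1}(0)$ is a single point $x$. The completion of a graded domain at its vertex is a domain, so the branches at $x$ are the completions of the $Y_{i,g}$. Adjacent branches share a copy of $L_{ij}$, which has dimension $n-s$. So $X$ is connected in codimension $s$ at $x$.

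Finally let $0\ne u\in Y_i$. Then $u$ lies on at most one further cone $Y_j$. Choose a polynomial $\varphi$ with $\varphi(u)\neq0$ that vanishes on all the remaining cones. The tuple with entry $\varphi$ at $(i,g)$ and, if $j$ exists, at $(j,gg_{ij})$, and with entry $0$ elsewhere, belongs to $K[X]$. It follows that $\pi^{-1}(u)$ consists of exactly $|G|$ points, which form one orbit. So the action is free outside $x$, and the $m=n+e$ coordinates of $\pi$ are separating.
\end{proof}

\begin{remark}
The statement about stabilizers is stronger than the statement about $G$. In \cite[Section 2.1]{DJ} there is an action of $(\Z/2\Z)^2$ on $\mathbb C^{2a+1}$ that is generated by $(a+1)$-reflections, while the pointwise stabilizer of a certain line has order $2$ and fixes only that line. For $a\ge2$ this action also refutes \cite[Conjecture 2.3]{Re}, which predicts a scheme structure on $\Varsep$ of Cohen-Macaulay defect $a$. Indeed, localize any such structure at the generic point of the diagonal copy of the line. The resulting ring has dimension $2a$ and a disconnected punctured spectrum. Its depth is at most $1$ by \cite{Ha}, so the defect is at least $2a-1$.
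\end{remark}

\section{Finite Separating Algebras}\label{SecFinite}

A finite separating algebra is finitely generated by the Artin--Tate lemma. It is reduced, and its components have dimension $n$.

\begin{definition}\label{DefDefect}
Let $A$ be a reduced affine algebra of dimension $n$. Its \emph{complete intersection defect} $\cid(A)$ is the least $c\ge0$ for which there is a presentation $A\cong K[T_1\upto T_m]/I$ with $I$ generated by $m-n+c$ elements. If $I$ is only required to be the radical of such an ideal, we obtain the \emph{set-theoretic defect} $\scid(A)\le\cid(A)$. We call $A$ a \emph{complete intersection} if $\cid(A)=0$.
\end{definition}

A Noetherian local ring is \emph{pure} if restriction to its punctured spectrum is an equivalence on finite \'etale covers. This property depends only on the associated reduced ring. The following theorem is the purity of local rings of virtual dimension at least $3$, proved in \cite[\S3.3]{CS}. For a regular sequence it is due to Grothendieck \cite[X, 3.4]{SGA2}.

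\begin{thm}[\v{C}esnavi\v{c}ius--Scholze]\label{ThmPurity}
Let $R$ be a regular local ring, and let $f_1\upto f_\rho$ be elements of its maximal ideal with $\dim R-\rho\ge3$. Then $R/(f_1\upto f_\rho)$ is pure.
\end{thm}

The link with reflections is a local form of Vinberg's lemma (compare \cite[Lemma 2]{KW} and \cite[Lemma 3.1]{Re}). We write $\widehat A$ for the completion of $A$ at the image of $x$.

\begin{lem}\label{LemCover}
Let $X$ be connected in codimension $k\ge1$ at $x$, and let $A$ be a finite separating algebra. There is a closed subset $Z\subseteq\Spec(\widehat A)$ such that
\begin{enumerate}
\item[(a)] $\dim A/(\q\cap A)<n-k$ for all $\q\in Z$;
\item[(b)] $\Spec(\widehat A)\setminus Z$ has a connected finite \'etale Galois cover with group $G_x/G_x^{(k)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $\Spec(K[X]^G)\to\Spec(A)$ is finite and surjective. It is injective on $K$-points, so its diagonal is surjective. Hence it is a universal homeomorphism. By flatness of completion,
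\[ K[X]^G\otimes_A\widehat A=\Bigl(\prod_{x'\in Gx}\widehat{\mathcal O}_{X,x'}\Bigr)^G=(\widehat{\mathcal O}_{X,x})^{G_x}.\]
So $\widehat X/G_x\to\Spec(\widehat A)$ is a finite universal homeomorphism as well.

Put $N:=G_x^{(k)}$, and let $\Sigma$ be the union of the $\widehat X^\sigma$ with $\sigma\in G_x\setminus N$. This set is closed, $G_x$-stable, and has dimension less than $n-k$. Therefore $U:=\widehat X\setminus\Sigma$ is non-empty and connected. All inertia groups of points of $U$ lie in $N$. Their images are the inertia groups of $G_x/N$ on $U/N$, which are thus trivial. So $U/N\to U/G_x$ is a connected \'etale Galois cover with group $G_x/N$ (see \cite[V, \S2]{SGA1}).

Let $Z$ be the image of $\Sigma$. Then (b) follows from the invariance of \'etale covers under finite universal homeomorphisms \cite[IX, 4.10]{SGA1}. A point of $\Sigma$ maps to the generic point of a subvariety of $X$ that passes through $x$ and lies in $X^\sigma$ for some $\sigma\in G_x\setminus N$. Such a subvariety has dimension less than $n-k$, which gives (a).
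\end{proof}

\begin{prop}\label{PropLocalCriterion}
Let $X$ be connected in codimension $k\ge1$ at $x$, and let $A=K[T_1\upto T_m]/I$ be a finite separating algebra. Suppose that for every prime $\PP\supseteq I$ with $\height\PP>m-n+k$, the ideal $I_\PP$ is the radical of an ideal with at most $\height\PP-3$ generators. Then $G_x=G_x^{(k)}$.
\end{prop}

\begin{proof}
After a translation we have $\widehat A=K[[T]]/IK[[T]]$. Take $Z$ as in Lemma~\ref{LemCover}. For $\q\in Z$, let $\QQ\subseteq K[[T]]$ be its preimage and put $\PP:=\QQ\cap K[T]$. Flatness and part (a) of the lemma give
\begin{equation}\label{EqHeight}
\height\QQ\ge\height\PP\ge m-n+k+1.
\end{equation}
Up to nilpotents, $\widehat A_\q$ is therefore the quotient of the regular local ring $K[[T]]_\QQ$ by at most $\height\QQ-3$ elements. It is pure by Theorem~\ref{ThmPurity}. As this holds for all $\q\in Z$, every finite \'etale cover of $\Spec(\widehat A)\setminus Z$ extends to $\Spec(\widehat A)$, by \cite[X, 3.3]{SGA2}. The ring $\widehat A$ is strictly Henselian, so every such cover is trivial. Now part (b) of the lemma gives $G_x=G_x^{(k)}$.
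\end{proof}

\begin{thm}\label{ThmDefect}
Let $X$ be connected in codimension $s\ge1$ at $x$, and let $A$ be a finite separating algebra with $\scid(A)\le c$. Then $G_x=G_x^{(k)}$ for $k=\max\{s,c+2\}$.
\end{thm}

\begin{proof}
Choose a presentation in which $I$ is the radical of an ideal with $m-n+c$ generators. If $\height\PP>m-n+k$, then $m-n+c\le\height\PP-3$. So Proposition~\ref{PropLocalCriterion} applies.
\end{proof}

Proposition~\ref{PropLocalCriterion} with $k=2$ also contains \cite[Theorem 3.13]{Re}. Under the hypothesis of that theorem, $I_\PP$ has $m-n$ generators whenever $\height\PP\le m-n+\cid(A)+2$, and the count just made covers the remaining primes.

The next example shows that $c+2$ is optimal in every characteristic. For $\ell=2$ the number of equations was found by Barile \cite{Ba}. Adding up equations according to the size of their support is the method of Schmitt and Vogel \cite{SV}.

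\begin{example}
Let $\ell\neq\characteristic(K)$ be a prime, and let the $\ell$-th roots of unity act by scalars on $K^n$, where $n=c+2$. No element other than the identity is a $(c+1)$-reflection. Let $A$ be generated by the $m=n+\binom n2$ invariants $y_i=x_i^\ell$ and $z_{ij}=x_ix_j^{\ell-1}$ for $i<j$. They satisfy the $m-n$ equations $z_{ij}^\ell=y_iy_j^{\ell-1}$.

Consider any solution $(y,z)$ of these equations, with support $J_0=\{i\mid y_i\ne0\}$. For $i<j<l$ in $J_0$, the number $\zeta_{ijl}:=z_{ij}z_{jl}/(y_jz_{il})$ is an $\ell$-th root of unity. The solution comes from $K^n$ if and only if all $\zeta_{ijl}$ equal $1$. Indeed, for $l=\max J_0$ one has to choose $x_l$ with $x_l^\ell=y_l$ and put $x_i=z_{il}/x_l^{\ell-1}$ for $i<l$. This also shows that $A$ is separating, and $A$ is clearly finite.

Choose $\lambda_{ijl}\in K$ outside finitely many hyperplanes, so that a sum $\sum\lambda_{ijl}(\zeta_{ijl}-1)$ with $\ell$-th roots of unity $\zeta_{ijl}$ vanishes only if all its terms do. For $J\subseteq\{1\upto n\}$ put $y_J:=\prod_{i\in J}y_i$ and define the polynomial
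\[ h_J:=\sum_{i<j<l\text{ in }J}\lambda_{ijl}\,\bigl(z_{ij}z_{jl}z_{il}^{\ell-1}-y_iy_jy_l^{\ell-1}\bigr)\,\frac{y_J^\ell}{y_iy_jy_l^{\ell-1}}.\]
At our solution, $h_J$ equals $y_J^\ell\sum\lambda_{ijl}(\zeta_{ijl}-1)$ if $J\subseteq J_0$, and it vanishes otherwise. In particular, $\sum_{|J|=|J_0|}h_J$ takes the same value as $h_{J_0}$. So the $n-2$ further equations $\sum_{|J|=a}h_J=0$, for $3\le a\le n$, cut out exactly the image of $K^n$. Hence $\scid(A)\le c$.\hfill$\triangleleft$
\end{example}

For $p$-groups, generating the ideal itself is a stronger condition than generating it up to radical, and we can exploit the difference.

\begin{thm}\label{ThmWild}
Let $\characteristic(K)=p>0$, let $X$ be connected in codimension $s\ge1$ at $x$, and let $A$ be a finite separating algebra. Put $k:=\max\{s,2,\cid(A)+1\}$. Then $G_x/G_x^{(k)}$ has no quotient of order $p$. In particular, $G_x=G_x^{(k)}$ if $G_x$ is a $p$-group.
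\end{thm}

\begin{proof}
By Theorem~\ref{ThmDefect} we may assume $c:=\cid(A)\ge1$. Write $A=P/I$ with $P=K[T_1\upto T_m]$ and $I=(f_1\upto f_\rho)$, where $\rho=m-n+c$. The module $\Ext_P^\rho(P/I,P)$ is supported in codimension at least $\rho$, whereas all associated primes of $P/I$ have height $m-n<\rho$. So the natural map to Koszul cohomology,
\[ \Ext^\rho_P(P/I,P)\longrightarrow H^\rho(f_1\upto f_\rho;P)=P/I,\]
is zero. The Frobenius map of $P$ is flat, so the same holds for $f_1^q\upto f_\rho^q$ and every power $q$ of $p$. In the limit over $q$ these maps become an isomorphism between the two standard descriptions of $H_I^\rho(P)$. Hence $H^\rho_I(P)=0$, and so $H^j_I(P)=0$ for all $j\ge\rho$.

We now use \cite[Theorem 1.1]{Ly}: if $(R,\m)$ is a regular local ring of characteristic $p$ and dimension $d$, then $H_I^{d-i}(R)=0$ if and only if Frobenius acts nilpotently on $H^i_\m(R/I)$. Take $Z$ as in Lemma~\ref{LemCover}, and let $\q\in Z$. By (\ref{EqHeight}), the ring $R=K[[T]]_\QQ$ has dimension at least $\rho+2$. So Frobenius is nilpotent on $H^i_\q(\widehat A_\q)$ for $i\le2$.

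Let $M$ be the perfection of $\widehat A$, that is, the direct limit of $\widehat A$ along Frobenius. We have shown that $H^i_\q(M_\q)=0$ for all $\q\in Z$ and $i\le2$. Thus the minimal injective resolution of the $\widehat A$-module $M$ has no summand supported on $Z$ in degrees $i\le2$, and $H^i_Z(M)=0$ in these degrees. For $U:=\Spec(\widehat A)\setminus Z$ this says that $H^0(U,\mathcal O_\perf)=M$ and $H^1(U,\mathcal O_\perf)=0$. The map $f\mapsto f^p-f$ is surjective on $M$ by Hensel's lemma. The Artin--Schreier sequence now gives $H^1_{\text{\'et}}(U,\Z/p\Z)=0$, and the result follows from Lemma~\ref{LemCover}(b).
\end{proof}

Theorem~\ref{ThmDefect} has no converse, even for $c=0$ and non-modular representations.

\begin{example}
Let $\characteristic(K)\ne2$, and let $G\subseteq\GL_4(K)$ be the extraspecial group of order $32$ generated by four pairwise anticommuting involutions $\gamma_1\upto\gamma_4$. Put $\gamma_5:=\gamma_1\gamma_2\gamma_3\gamma_4$. The non-central elements are the $\pm\gamma_i$ and the $\pm\gamma_i\gamma_j$ with $i<j\le5$, and the latter have square $-1$. The ten elements $\pm\gamma_i$ fix ten planes, which meet pairwise in $0$ and form five orbits. So all stabilizers are generated by $2$-reflections.

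Let $U$ be the punctured spectrum of the completion of $K^4$ at $0$. It is simply connected. The Leray spectral sequence of $[U/G]\to U/G$ gives an exact sequence
\[ \Hom(G,\Z/2\Z)\longrightarrow H^0(U/G,\mathcal H)\longrightarrow H^2_{\text{\'et}}(U/G,\Z/2\Z),\]
where the stalks of $\mathcal H$ are the groups of homomorphisms from the inertia groups to $\Z/2\Z$. The sheaf $\mathcal H$ is supported on five disjoint surfaces. On each of them it has a non-zero section, given by a character of $G$ that is non-trivial on $\gamma_i$. So the middle term has rank at least $5$, while the first has rank $4$. Hence the last term is non-zero.

If $A$ is a finite separating algebra, the last term equals the \'etale local cohomology group $H^3_\m(\widehat A,\Z/2\Z)$. This group vanishes for a local complete intersection of dimension $4$ (see \cite[Theorem 1.1.1]{CS}). So no finite separating algebra is a complete intersection.\hfill$\triangleleft$
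\end{example}

\section{Existence of Complete Intersection Separating Algebras}\label{SecExistence}

We begin with a small instance of the construction. It shows that finiteness cannot be dropped from \cite[Theorem 3.13]{Re}, and that the grading cannot be dropped from \cite[Theorem 1.3]{Du}.

\begin{example}\label{ExampleSeven}
Let $\characteristic(K)\ne2$, and let $G$ be generated by $\operatorname{diag}(-1,-1,-1,1)$, which is not a $2$-reflection on $K^4$. Put $h:=x_1^2x_2^2x_3^2$, and let $A$ be generated by the seven invariants
\begin{gather*}
y_1=x_1^2,\quad y_2=x_2^2,\quad y_3=x_3^2,\quad a=x_1x_2,\quad b=x_1x_3,\\
u=x_2x_3(1+hx_4),\quad v=2x_4+hx_4^2.
\end{gather*}
Where $h\ne0$, the first five determine $(x_1,x_2,x_3)$ up to sign, and then $u$ determines $x_4$. Where $h=0$, we have $u=x_2x_3$ and $v=2x_4$, so the seven functions agree with generators of the invariant ring. Since $h\in A$, the algebra $A$ is separating. The generators satisfy
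\[ a^2=y_1y_2,\qquad b^2=y_1y_3,\qquad u^2=y_2y_3(1+y_1y_2y_3v).\]
The ring defined by these three relations is free over $K[y_1,y_2,y_3,v]$. So it embeds in its localization at $y_1y_2y_3$, which is the $4$-dimensional domain $K[y_1^{\pm1},a^{\pm1},b^{\pm1},u]$. It therefore equals $A$, and $A$ is a complete intersection.\hfill$\triangleleft$
\end{example}

In general we start with a reducible complete intersection that contains the quotient as a component. We change its equations by multiples of a function $h$. This has no effect where $h=0$, while the part where $h\neq0$ becomes irreducible. The new equations are iterated versions of the equation $m(U)=h^NT$ of a Danielewski surface.

\begin{lem}\label{LemTwist}
Let $C$ be an affine domain that is a complete intersection, and put $L:=\Quot(C)$. Let $B\supseteq C$ be a domain, let $\varphi\colon C[T]=C[T_0\upto T_t]\to B$ be a surjection of $C$-algebras, and let $E=(E_1\upto E_t)^{\top}$ be a column of elements of $\ker\varphi$. Suppose that
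\begin{enumerate}
\item[(i)] $C[T]/(E)$ is a finite $C[T_0]$-module;
\item[(ii)] $L[T]=L[w_1\upto w_{t+1}]$, and $w_1\upto w_t$ generate the kernel of $\varphi\otimes_CL$;
\item[(iii)] $E=P\mu$ with $P\in\GL_t(L[T])$ and $\mu=(\mu_1\upto\mu_t)^\top$, where $\mu_j\in L[w_1\upto w_j]$ has constant term $0$, and the coefficient $c_j$ of the monomial $w_j$ in $\mu_j$ is non-zero.
\end{enumerate}
Then $B$ has a subalgebra $A$ that is a complete intersection and separates the $K$-points of $\Spec(B)$.
\end{lem}

\begin{proof}
Choose $0\ne h\in C$ such that $C_h[T]=C_h[w_1\upto w_{t+1}]$, and such that $P^{\pm1}$, the $\mu_j$ and the $c_j^{-1}$ are defined over $C_h$. By (ii), $B_h=C_h[\tau]$ is a polynomial ring in $\tau:=\varphi(w_{t+1})$. Let $\varepsilon:=h^N$ with $N$ large, and put
\[ \mu_j':=\mu_j-\varepsilon w_{j+1}\quad(1\le j\le t),\qquad E':=P\mu'.\]
For large $N$ we have $E'_j\in E_j+hC[T]$, so we can form $A':=C[T]/(E')$.

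Let $d:=\dim C$. Over $C_h$, the equations $\mu'_j=0$ express $w_2\upto w_{t+1}$ successively in terms of $w_1$. Thus $A'_h=C_h[w_1]$ is a domain of dimension $d+1$. On the other hand, $A'/hA'=(C/hC)[T]/(E)$ has dimension at most $d$ by (i). So $\dim A'=d+1$. A presentation of $A'$ arises from one of $C$ by adding $t+1$ variables and $t$ equations, so its number of equations equals its codimension. By the unmixedness theorem, all associated primes of $A'$ have dimension $d+1$, and none of them contains $h$. Hence $A'\subseteq A'_h$ is a domain and a complete intersection.

Next we embed $A'$ in $B$. For the moment regard $\varepsilon$ as an indeterminate. Define $\omega_1\upto\omega_{t+1}\in C_h[\tau,\varepsilon]$ by $\omega_1:=\tau/(c_1\cdots c_t)$ and
\[ \varepsilon^{t+1-j}\omega_{j+1}=\mu_j(\varepsilon^t\omega_1,\,\varepsilon^{t-1}\omega_2\upto\varepsilon^{t+1-j}\omega_j)\qquad(1\le j\le t).\]
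By (iii), the right side is congruent to $\varepsilon^{t+1-j}c_j\omega_j$ modulo $\varepsilon^{t+2-j}$. So $\omega_{j+1}$ is indeed a polynomial, and $\omega_{j+1}\equiv c_j\omega_j$ modulo $\varepsilon$. In particular, $\omega_{t+1}\equiv\tau$ modulo $\varepsilon$. Define a homomorphism of $C_h$-algebras by
\[ \varphi'(w_j):=\varepsilon^{t+1-j}\omega_j\qquad(1\le j\le t+1).\]
It agrees with $\varphi$ modulo $\varepsilon$. So $\varphi'(T_i)-\varphi(T_i)$ is a polynomial in $\varepsilon$ without constant term, whose coefficients lie in $B_h$ and do not depend on $N$. After substituting $\varepsilon=h^N$ with $N$ large, we therefore have
\begin{equation}\label{EqCongruence}
\varphi'(T_i)\in\varphi(T_i)+hB\qquad(0\le i\le t).
\end{equation}
By construction $\varphi'$ annihilates the $\mu'_j$, so it induces a homomorphism $A'\to B$. It sends $w_1$ to $\tau$ times a unit of $C_h$. Hence $A'_h\to B_h$ is an isomorphism, and $A'$ is isomorphic to its image $A\subseteq B$.

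Suppose that two $K$-points of $\Spec(B)$ agree on $A$. They then agree on $C$. If $h$ does not vanish at them, they are equal because $A_h=B_h$. If $h$ vanishes at them, they agree on all $\varphi(T_i)$ by (\ref{EqCongruence}), and again they are equal.
\end{proof}

From now on, let $K[X]=S[y]$ be a polynomial ring over a $G$-stable affine domain $S$, with
\[ \sigma y=y+\lambda_\sigma,\qquad\lambda_\sigma\in S.\]
Put $R:=S^G$. The $\lambda_\sigma$ form a cocycle, with class $[\lambda]$ in the finite $R$-module $H^1(G,S)$. If this class is zero, then $K[X]^G$ is a polynomial ring over $R$. Otherwise the characteristic is positive, and we replace the missing invariant variable by additive polynomials in $y$.

For a ring $D$ of characteristic $p$, let $D[F]$ be the skew polynomial ring with $Fa=a^pF$ for $a\in D$. An element $\alpha=\sum a_iF^i$ acts on $D$-algebras by $\alpha(f)=\sum a_if^{p^i}$. We call $a_0$ its \emph{linear coefficient}.

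\begin{lem}\label{LemAdditive}
Let $\characteristic(K)=p>0$. There are invariants $z_0\upto z_b$ such that $R[z_0\upto z_b]$ is separating, $z_0\notin S$, and
\[ \beta_j(z_j)=\gamma_j(z_0)\qquad(1\le j\le b),\]
where $\beta_j,\gamma_j\in R[F]$ and each $\beta_j$ is monic with non-zero linear coefficient.
\end{lem}

\begin{proof}
Let $M$ be the set of invariants of the form $\alpha(y)+f$ with $\alpha\in R[F]$ and $f\in S$. It is an $R[F]$-module containing $R$. The ring $R[F]$ also acts on $H^1(G,S)$. If $\alpha[\lambda]=0$, then $\alpha(y)+f\in M$ for some $f\in S$.

We first show that $M$ is separating. Write the points of $X$ as pairs $(\xi,a)$, where $\xi$ is a $K$-point of $\Spec(S)$ and $a$ is the value of $y$. Consider two points in different orbits that are not separated by $R$. After moving one of them within its orbit, they have the form $(\xi,a)$ and $(\xi,a')$. Then $a'-a$ does not lie in the finite additive group $\Lambda:=\{\lambda_\sigma(\xi)\mid\sigma\in G_\xi\}$. Let $\alpha_1\in K[F]$ be an additive polynomial with zero set $\Lambda$, and put $\eta:=\alpha_1[\lambda]$.

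Let $J\subseteq S$ be the ideal of the orbit $G\xi$ and put $\n:=J\cap R$, so that $J=\sqrt{\n S}$. By Shapiro's lemma, $H^1(G,S/J)=\Hom(G_\xi,K)$, and $\eta$ maps to zero in this group. So $\eta$ is represented by a cocycle with values in $J$. The Frobenius powers of this cocycle tend to zero in the $\n$-adic topology of the finite $R$-module of cochains. By the Artin--Rees lemma, they tend to zero in the $\n$-adic topology of the module of cocycles. Hence $F^i\eta$ tends to zero in $H^1(G,S)$. A second application of Artin--Rees, to the submodule $R[F]\eta$, gives $F^i\eta\in\n R[F]\eta$ for large $i$. That is, $(F^i-\alpha_2)\eta=0$ for some $\alpha_2\in R[F]$ with all coefficients in $\n$. Thus $\alpha:=(F^i-\alpha_2)\alpha_1$ annihilates $[\lambda]$. The values of the resulting invariant $\alpha(y)+f$ at our two points differ by $\alpha_1(a'-a)^{p^i}\ne0$. So $M$ is separating.

Since $H^1(G,S)$ is a Noetherian $R$-module, some monic $\alpha_0\in R[F]$ annihilates $[\lambda]$. Let $z_0=\alpha_0(y)+f_0\in M$. Modulo $R[F]z_0$, every element of $M$ is congruent to one of smaller degree in $y$ than $z_0$. So $M/R[F]z_0$ is a finite $R$-module. Since $K[X\times X]$ is Noetherian, finitely many elements $z_1\upto z_b$ of $M$ form a separating set. For each $j$, the $R$-module generated by the classes of $z_j,Fz_j,F^2z_j,\ldots$ in $M/R[F]z_0$ is finite. This gives a relation $\beta_j(z_j)=\gamma_j(z_0)$ with $\beta_j$ monic. Finally write $\beta_j=\beta_j'F^i$, where $\beta'_j$ has non-zero linear coefficient, and replace $(z_j,\beta_j)$ by $(z_j^{p^i},\beta_j')$. This does not affect separation.
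\end{proof}

\begin{thm}\label{ThmExistence}
Let $X$ be irreducible, and suppose that $K[X]=S[y]$ is a polynomial ring over a $G$-stable subalgebra $S$, with $\sigma y-y\in S$ for all $\sigma\in G$. Then there is a separating algebra that is a complete intersection. In particular, this holds for every representation $V$ with $V^G\ne0$.
\end{thm}

\begin{proof}
If $0\ne v\in V^G$, the hypothesis holds with $S=K[V/Kv]$ and a linear form $y$ with $y(v)=1$. So it suffices to prove the first assertion. We verify the conditions of Lemma~\ref{LemTwist} for a suitable separating algebra $B$.

Adjoin a primitive element in $R$ to a separable Noether normalization of $R$. This gives a hypersurface ring $C\subseteq R$ such that $R$ is finite over $C$ and $L:=\Quot(C)=\Quot(R)$. Write $R=C[r_1\upto r_a]$. For each $i$ there is a monic polynomial $m_i\in C[U_i]$ that has $r_i$ as a simple root. For instance, take $m_i=g_i^2+d_i(U_i-r_i)$, where $g_i\in C[U_i]$ is monic with $g_i(r_i)=0$, and $0\ne d_i\in C$ satisfies $d_ir_i\in C$.

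\emph{Characteristic zero.} Here $[\lambda]=0$, so we may assume that $y$ is invariant. Take $B:=R[y]=K[X]^G$, with $\varphi(T_0)=y$ and $\varphi(U_i)=r_i$. Lemma~\ref{LemTwist} applies with $E_i=\mu_i=m_i$, $w_i=U_i-r_i$ and $w_{a+1}=T_0$.

\emph{Characteristic $p$.} Take $B:=R[z_0\upto z_b]$ as in Lemma~\ref{LemAdditive}, and define
\[ \varphi\colon C[U_1\upto U_a,T_0\upto T_b]\to B,\qquad U_i\mapsto r_i,\quad T_j\mapsto z_j.\]
Lift $\beta_j$ and $\gamma_j$ to $C[U][F]$, keeping $\beta_j$ monic. Let $E$ consist of $m_1\upto m_a$, followed by the $b$ polynomials $\beta_j(T_j)-\gamma_j(T_0)$. These lie in $\ker\varphi$, and (i) holds. Write the last $b$ polynomials as $\Theta T$, where $T=(T_0\upto T_b)^\top$ and $\Theta$ is a $b\times(b+1)$ matrix over $C[U][F]$.

We now bring $\Theta$ into triangular form. The ring $D:=L[U]/(m_1\upto m_a)$ is Artinian, so its perfection $D_\perf$ is a finite product of perfect fields. Over a perfect field, for additive polynomials $\alpha$ and $\beta\ne0$ one can write $\alpha=\beta\kappa+\varrho$ with $\deg\varrho<\deg\beta$. We apply the Euclidean algorithm to one row after another, and in one factor after another. This shows that finitely many elementary column operations over $D_\perf[F]$ make all entries of $\Theta$ to the right of the main diagonal zero. Here an elementary operation adds a right multiple of one column to another column.

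The ring $D_\perf$ is the direct limit of $D$ along Frobenius. So the same can be done over $D[F]$ once all coefficients of $\Theta$ are replaced by their $q$-th powers, for a suitable power $q$ of $p$. We make this replacement, and we also replace each of $z_0\upto z_b$ by its $q$-th power. All properties established so far are preserved.

Lift the elementary matrices to $L[U][F]$, let $Q$ be their product, and put $(v_1\upto v_{b+1})^\top:=Q^{-1}T$. Then $L[U,T]=L[U,v_1\upto v_{b+1}]$. Modulo $m_1\upto m_a$, the $j$-th entry of $\Theta T$ equals
\[ \nu_j:=\sum_{i\le j}(\Theta Q)_{ji}(v_i)\in L[U,v_1\upto v_j].\]
Hence $E=P\mu$, where $\mu:=(m_1\upto m_a,\nu_1\upto\nu_b)^\top$ and $P$ is a unipotent lower triangular matrix over $L[U,T]$. In particular, $\varphi(\nu_j)=0$, where we also write $\varphi$ for $\varphi\otimes_CL$.

Consider the ring homomorphism $L[U][F]\to L$ with $U_i\mapsto r_i$ and $F\mapsto0$. It sends $\Theta$ to a matrix of rank $b$, because the $\beta_j$ have non-zero linear coefficients. So the image of $\Theta Q$ has rank $b$ too. This image is triangular with zero last column, so its diagonal entries are non-zero. In other words,
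\begin{equation}\label{EqDerivative}
\left.\frac{\partial\nu_j}{\partial v_j}\right|_{U=r}\in L\setminus\{0\}\qquad(1\le j\le b).
\end{equation}
By induction on $j$, the equations $\varphi(\nu_j)=0$ now show that $\varphi(v_1)\upto\varphi(v_b)$ are algebraic over $L$. These elements are invariants in $\Quot(S)[y]$, so they lie in $\Quot(S)^G=L$. With $t:=a+b$, define
\[ (w_1\upto w_{t+1}):=\bigl(U_1-r_1\upto U_a-r_a,\ v_1-\varphi(v_1)\upto v_b-\varphi(v_b),\ v_{b+1}\bigr).\]
Then $\varphi$ annihilates $w_1\upto w_t$ and induces a surjection $L[w_{t+1}]\to B\otimes_CL$. This is an isomorphism, because $z_0$ is transcendental over $L$. So (ii) holds. Each $\mu_j$ lies in $L[w_1\upto w_j]$ and has constant term $\varphi(\mu_j)=0$. The coefficient of $w_j$ in $\mu_j$ is non-zero, by the choice of the $m_i$ and by (\ref{EqDerivative}). So (iii) holds.

In both cases, Lemma~\ref{LemTwist} provides a complete intersection $A\subseteq B$ that separates the $K$-points of $\Spec(B)$. Since $B$ is separating, so is $A$.
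\end{proof}

\begin{remark}
Let $V$ be a representation with $V^G\ne0$, and suppose that some stabilizer is not generated by $2$-reflections. Then complete intersection separating algebras exist by Theorem~\ref{ThmExistence}, but none of them is finite, by Theorem~\ref{ThmDefect}, and none is a hypersurface, by Theorem~\ref{ThmSize}. The construction needs the family of affine lines supplied by a fixed vector. We have neither a proof nor a counterexample for the statement that every representation of a finite group has a complete intersection separating algebra.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} M. Barile, \emph{Arithmetical ranks of ideals associated to symmetric and alternating matrices}, J. Algebra \textbf{176} (1995), 59--82.

\bibitem{BS} M. P. Brodmann and R. Y. Sharp, \emph{Local Cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem{CS} K. \v{C}esnavi\v{c}ius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

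\bibitem{Cu} S. D. Cutkosky, \emph{Purity of the branch locus and Lefschetz theorems}, Compositio Math. \textbf{96} (1995), 173--195.

\bibitem{DK} H. Derksen and G. Kemper, \emph{Computational Invariant Theory}, Springer, 2002.

\bibitem{Du} E. Dufresne, \emph{Separating invariants and finite reflection groups}, Adv. Math. \textbf{221} (2009), 1979--1989.

\bibitem{DEK} E. Dufresne, J. Elmer and M. Kohls, \emph{The Cohen-Macaulay property of separating invariants of finite groups}, Transform. Groups \textbf{14} (2009), 771--785.

\bibitem{DJ} E. Dufresne and J. Jeffries, \emph{Separating invariants and local cohomology}, Adv. Math. \textbf{270} (2015), 565--581.

\bibitem{Go} N. L. Gordeev, \emph{Invariants of linear groups generated by matrices with two nonunit eigenvalues}, Zap. Nauchn. Sem. LOMI \textbf{114} (1982), 120--130.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

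\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{Ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem{HL} C. Huneke and G. Lyubeznik, \emph{On the vanishing of local cohomology modules}, Invent. Math. \textbf{102} (1990), 73--93.

\bibitem{KW} V. Kac and K. Watanabe, \emph{Finite linear groups whose ring of invariants is a complete intersection}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 221--223.

\bibitem{Ly} G. Lyubeznik, \emph{On the vanishing of local cohomology in characteristic $p>0$}, Compos. Math. \textbf{142} (2006), 207--221.

\bibitem{Re} F. Reimers, \emph{Separating invariants of finite groups}, J. Algebra \textbf{507} (2018), 19--46; arXiv:1704.04080.

\bibitem{SV} T. Schmitt and W. Vogel, \emph{Note on set-theoretic intersections of subvarieties of projective space}, Math. Ann. \textbf{245} (1979), 247--253.

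\end{thebibliography}

\end{document}
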